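# A short proof of the Hand–Voroninski landscape theorem via convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hand and Voroninski proved that the empirical risk for compressed sensing with a random expansive ReLU generator has a descent direction everywhere outside two small balls. Their proof rests on uniform concentration of a discontinuous matrix-valued function of the weights. We show that this step is unnecessary. It suffices to control the inner products of each layer's outputs, which an ordinary net argument does. Convexity of the ReLU then supplies the derivative estimates, including at points of nondifferentiability. We obtain the full theorem with slightly better parameters.

## 1. The theorem

Write $|x|$ for the Euclidean norm, $\hat x=x/|x|$, and $z_+$ for the entrywise positive part. Let $k=n_0<n_1<\dots<n_d$, $W_i\in\mathbb R^{n_i\times n_{i-1}}$ and $A\in\mathbb R^{m\times n_d}$. For a latent code $x_*\in\mathbb R^k$, put
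$$
G(x)=(W_d\cdots(W_2(W_1x)_+)_+\cdots)_+,\qquad f(x)=\tfrac12|AG(x)-AG(x_*)|^2 .
$$

One-sided derivatives are written $f'(x;u)=\lim_{t\downarrow0}(f(x+tu)-f(x))/t$. A *limiting gradient* of $f$ at $x$ is a limit of $\nabla f(z_j)$ along points of differentiability $z_j\to x$. One exists at every $x$, since $f$ is quadratic on each of finitely many polyhedral pieces. The vector $v_{x,x_*}$ used in [HV] is a limiting gradient.

Define $\kappa:[-1,1]\to[0,1]$ by
$$
\kappa(\cos\theta)=\frac{(\pi-\theta)\cos\theta+\sin\theta}{\pi},\qquad 0\le\theta\le\pi .
$$
Let $\kappa_i$ be its $i$-th iterate, and set $\rho_d=\kappa_d(-1)$.

**Theorem.** *There are universal constants $K_1,K_2,C\ge1$ with the following property. Let $d\ge2$ and $\epsilon>0$ satisfy $K_1d^3\epsilon^{1/4}\le1$. Put $c=C\epsilon^{-2}\log(1/\epsilon)$ and $\gamma=\epsilon^2/C$, and assume*
$$
n_i\ge c\,n_{i-1}\quad(1\le i\le d),\qquad m\ge c\,k\log(n_1\cdots n_d).
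$$
*Let each $W_i$ have i.i.d. $N(0,1/n_i)$ entries; different layers may be dependent. Let $A$ have i.i.d. $N(0,1/m)$ entries and be independent of $(W_1,\dots,W_d)$. With probability at least $1-4\sum_{i=1}^d e^{-\gamma n_i}-4e^{-\gamma m}$, the following hold for all $x_*\neq0$.*

1. *If $x\ne0$ is at distance more than $K_2d^3\epsilon^{1/4}|x_*|$ from both $x_*$ and $-\rho_dx_*$, then every limiting gradient $v$ of $f$ at $x$ is nonzero and*
$$f'(x;-\hat v)<-2^{-d}d^3\sqrt\epsilon\,\max(|x|,|x_*|).$$
2. *For every unit vector $u$, $\;f'(0;u)<-2^{-d}|x_*|/(2\pi)$.*

*Moreover, $\rho_d\ge1/\pi$, and $\rho_d\to1$ as $d\to\infty$.*

**This contains Theorem 1 of [HV].** That theorem assumes $K_1d^8\epsilon^{1/4}\le1$, $n_i\ge cn_{i-1}\log n_{i-1}$ and $m>cdk\log(n_1\cdots n_d)$, with $c$ and $1/\gamma$ polynomial in $1/\epsilon$. It asserts that the derivatives above are negative, with $d^{13}$ in place of $d^3$ in the radius around $-\rho_dx_*$. Its failure probability is $\tilde c\sum_i n_ie^{-\gamma n_{i-1}}+\tilde ce^{-\gamma m}$, which is at least ours when $\tilde c=4$. For $k\ge2$, its hypotheses imply ours after doubling $c$. For $k=1$, its failure bound exceeds $1$, so there is nothing to prove.

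## 2. Previous work and what is new

Hand and Voroninski [HV] use the *Weight Distribution Condition* (WDC). It says that, for a layer with rows $w_j$, the matrix
$$\sum_j 1_{\langle w_j,x\rangle>0}\,1_{\langle w_j,y\rangle>0}\,w_jw_j^T$$
is within $\epsilon$ of its Gaussian mean in operator norm, uniformly in $x,y\neq0$. They prove it by smoothing the indicators from above and below. They then compare the gradient with an explicit vector field, and locate that field's near-zeros by perturbing sums of products.

Daskalakis, Rohatgi and Zampetakis [DRZ] proved the WDC without the logarithm in the expansion, using a concentration theorem for "pseudo-Lipschitz" random functions. Huang, Hand, Heckel and Voroninski [HHHV] proved convergence of a gradient scheme under the conditions of [HV]. Cocola [C] extended recovery guarantees to non-expansive networks with independent layers, using a range-restricted WDC. I do not reprove these last two results.

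Every proof of the landscape theorem that I know passes through a form of the WDC. This comparison is from memory, as I could not search the literature.

**What is new is the proof.**

- **No WDC is needed.** One textbook estimate for a scalar Lipschitz function handles both the layers and the measurements (Lemma 1).
- **Derivatives follow deterministically from values** (Lemma 2). No smoothing or pseudo-Lipschitz theory is used, yet the constant expansion of [DRZ] is recovered.
- **Depth is handled by the chain rule for $\kappa_d$** (Lemma 3). The comparison field then has two orthogonal components, from which both exceptional balls are read off at once.

Several ingredients are borrowed. Comparison with an explicit field, condition (R) below, and the estimate in Lemma 4 come from [HV]. The kernel $\kappa$ and its iterates appear in Cho and Saul [CS]. Counting linear pieces to handle $A$ follows [BJPD] and [HV]. That convergence of convex functions forces convergence of their derivatives is classical [R, §§24–25].

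Beyond calculus, the proof uses only four standard facts. The first three are in [V].

- **Bernstein's inequality.** If $Z_1,\dots,Z_q$ are i.i.d. with $\mathbb Ee^{|Z_1|/8}\le2$, their average differs from its mean by more than $t\in(0,1]$ with probability at most $2e^{-c_1t^2q}$, for a universal $c_1>0$.
- **Gaussian norm bound.** A $q\times p$ matrix with i.i.d. $N(0,1/q)$ entries and $p\le q$ has norm at most $3$ with probability at least $1-2e^{-q/2}$.
- **Nets.** The unit sphere of $\mathbb R^p$ has an $\eta$-net of size at most $(1+2/\eta)^p$.
- **Sauer–Shelah lemma.** A family of subsets of $\{1,\dots,n\}$ that shatters no set of size $k+1$ has at most $(n+1)^k$ members.

All constants in $O(\cdot)$ are universal. We take $K_1$ large, so that $d^3\sqrt\epsilon\le K_1^{-2}$ is as small as needed. In particular, $\epsilon\le1/4$.

## 3. Concentration of values

Normalize the layers by
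$$\phi_i(x)=\sqrt2\,(W_ix)_+,\qquad \Phi=\phi_d\circ\dots\circ\phi_1=2^{d/2}G.$$
These maps are positively homogeneous. If $\theta=\angle(x,y)$, integration in polar coordinates gives
$$
\mathbb E\langle\phi_i(x),\phi_i(y)\rangle
=|x||y|\,\frac2\pi\int_\theta^\pi\sin t\,\sin(t-\theta)\,dt
=|x||y|\,\kappa(\cos\theta)=:\mathcal K(x,y).
$$

Randomness is used only to obtain the following two properties.

**(V)** For every $i$ and all nonzero $x,y\in\mathbb R^{n_{i-1}}$,
$$|\langle\phi_i(x),\phi_i(y)\rangle-\mathcal K(x,y)|\le\epsilon|x||y|.$$

**(R)** Whenever $z$ and $w$ are each a difference of two points in the range of $\Phi$,
$$|\langle Az,Aw\rangle-\langle z,w\rangle|\le\epsilon|z||w|.$$

**Lemma 1.** *There are universal $C_0,c_0>0$ such that the following holds. Let $\sigma(t)=t$ or $\sigma(t)=\sqrt2\,t_+$. Let $B\in\mathbb R^{q\times p}$ have i.i.d. $N(0,1/q)$ entries, where $q\ge C_0\epsilon^{-2}\log(1/\epsilon)\,p$. Put $S(x,y)=\langle\sigma(Bx),\sigma(By)\rangle$. With probability at least $1-4e^{-c_0\epsilon^2q}$,*
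$$|S(x,y)-\mathbb ES(x,y)|\le\epsilon|x||y|\qquad\text{for all }x,y.$$

*Proof.* By homogeneity, consider only unit vectors. For fixed $x,y$, the quantity $S(x,y)$ is an average of $q$ independent copies of $\sigma(g)\sigma(g')$, where $g,g'$ are possibly correlated standard normals. Since $|\sigma(g)\sigma(g')|\le g^2+g'^2$, Bernstein's inequality applies. Hence $|S-\mathbb ES|\le\epsilon/2$ on all pairs from an $(\epsilon/80)$-net, and $\|B\|\le3$, except with probability
$$2(1+160/\epsilon)^{2p}e^{-c_1\epsilon^2q/4}+2e^{-q/2}\le4e^{-c_0\epsilon^2q}.$$

Now $|S(x,y)-S(x',y)|\le2|B(x-x')||By|$. So, in each argument on the sphere, $S$ is $18$-Lipschitz when $\|B\|\le3$, and $\mathbb ES$ is $2$-Lipschitz by Cauchy–Schwarz. Passing from the net to the sphere costs at most $2\cdot20\cdot\epsilon/80=\epsilon/2$. ∎

Applying Lemma 1 to each layer shows that (V) fails with probability at most $4\sum_ie^{-\gamma n_i}$, for $C$ large. This union bound needs no independence between layers.

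For (R), condition on all the $W_i$. Let $E\subset\mathbb R^{n_{i-1}}$ be a subspace of dimension at most $k$, and consider the activation patterns $\{j:(W_iz)_j>0\}$ for $z\in E$. Any $k+1$ of the forms $(W_iz)_j$ satisfy a relation $\sum_j\lambda_j(W_iz)_j=0$ on $E$, with some $\lambda_j>0$. No $z\in E$ makes exactly those with $\lambda_j>0$ positive. By Sauer–Shelah, there are therefore at most $(n_i+1)^k\le n_i^{2k}$ patterns.

On each pattern, $\phi_i$ agrees with a linear map. By induction on the layers, the range of $\Phi$ is covered by $N\le(n_1\cdots n_d)^{2k}$ subspaces of dimension at most $k$. The restriction of $A$ to a sum of four of them is, in an orthonormal basis, a Gaussian matrix with at most $4k$ columns. Lemma 1 with $\sigma(t)=t$ shows that (R) fails with probability at most $4N^4e^{-c_0\epsilon^2m}\le4e^{-\gamma m}$, for $C$ large.

**From now on we assume (V) and (R). The rest of the proof is deterministic.**

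## 4. From values to derivatives

Differentiating the definition of $\kappa$ gives
$$\kappa'(s)=1-\frac{\arccos s}{\pi}.$$
Thus $\kappa$ is $C^1$ on $[-1,1]$, strictly increasing and $1$-Lipschitz, and $\kappa'$ is $\frac12$-Hölder. Also $\kappa(-1)=0$, $\kappa(0)=1/\pi$ and $\kappa(1)=1$. The last identity and $\kappa'\le1$ give $\kappa(s)\ge s$.

For nonzero $x,y$ with $s=\langle\hat x,\hat y\rangle=\cos\theta$, we have
$$
h(x,y):=\nabla_x\mathcal K(x,y)
=|y|\big[\kappa(s)\hat x+\kappa'(s)(\hat y-s\hat x)\big]
=\Big(1-\frac\theta\pi\Big)y+\frac{\sin\theta}\pi|y|\hat x. \tag{1}
$$
The last form shows that $h(x,x)=x$ and $h(x,y)-h(x,-y)=y$. It also shows that, for unit $y$, the map $h(\cdot,y)$ is $O(1)$-Lipschitz on $\{|x|\ge1/2\}$, because $\hat x$ and $\theta$ are.

The next lemma is the key step.

**Lemma 2 (one layer).** *Let $\phi(x)=\sqrt2(Wx)_+$ be one of the layers. For all nonzero $x,y$ and all $u$,*
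$$\langle\phi'(x;u),\phi(y)\rangle=\langle u,h(x,y)\rangle+O(\sqrt\epsilon)\,|u||y|, \tag{2}$$
$$|\phi'(x;u)|^2=(1+O(\sqrt\epsilon))\,|u|^2. \tag{3}$$

*Proof.* By homogeneity, take $x,y,u$ to be unit vectors. Every coordinate of $\phi$ is convex. Hence, for $0<t\le1/2$, coordinatewise,
$$
\frac{\phi(x)-\phi(x-tu)}t\le\phi'(x;u)\le\frac{\phi(x+tu)-\phi(x)}t .
$$
Taking inner products with the nonnegative vector $\phi(y)$ preserves these inequalities. By (V) and the Lipschitz property of $h$, the two outer terms become
$$
\frac{\mathcal K(x\pm tu,y)-\mathcal K(x,y)}{\pm t}+O(\epsilon/t)
=\langle u,h(x,y)\rangle+O(t+\epsilon/t).
$$
Choosing $t=\sqrt\epsilon$ proves (2).

Each coordinate of $\phi'(x;u)$ is either zero or the corresponding coordinate of $\sqrt2\,Wu=\phi(u)-\phi(-u)$. So (2), with $y=\pm u$, gives
$$
|\phi'(x;u)|^2=\langle\phi'(x;u),\phi(u)-\phi(-u)\rangle
=\langle u,h(x,u)-h(x,-u)\rangle+O(\sqrt\epsilon)=1+O(\sqrt\epsilon).\qquad∎
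$$

Each layer satisfies $\phi(x+tu)=\phi(x)+t\phi'(x;u)$ exactly for all sufficiently small $t\ge0$. Hence the same holds for $\Phi$, and one-sided derivatives obey the chain rule.

**Lemma 3 (all layers).** *Let $x,y,u$ be unit vectors and $s=\langle x,y\rangle$. Then $|\Phi(x)|$ and $|\Phi'(x;u)|$ are $O(1)$, and*
$$
\langle\Phi'(x;u),\Phi(y)\rangle
=\big\langle u,\ \kappa_d(s)x+\kappa_d'(s)(y-sx)\big\rangle+O(d^2\sqrt\epsilon).
$$

*Proof.* Start from $(x_0,y_0,u_0)=(x,y,u)$ and set
$$x_{i+1}=\phi_{i+1}(x_i),\qquad y_{i+1}=\phi_{i+1}(y_i),\qquad u_{i+1}=\phi_{i+1}'(x_i;u_i).$$
Then $u_d=\Phi'(x;u)$. By (V) and (3), all these vectors have norm $1+O(d\sqrt\epsilon)$. We follow their three pairwise inner products.

First, let $\tilde s_i=\langle\hat x_i,\hat y_i\rangle$ and $s_i=\kappa_i(s)$. Applying (V) to the pairs $(x_i,y_i)$, $(x_i,x_i)$ and $(y_i,y_i)$ gives $\tilde s_{i+1}=\kappa(\tilde s_i)+O(\epsilon)$. Since $\kappa$ is $1$-Lipschitz and $\kappa'$ is $\frac12$-Hölder,
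$$\tilde s_i=s_i+O(d\epsilon),\qquad \kappa'(\tilde s_i)=\kappa'(s_i)+O(\sqrt{d\epsilon}).$$

Second, (2) and $h(x_i,x_i)=x_i$ give $\langle u_{i+1},x_{i+1}\rangle=\langle u_i,x_i\rangle+O(\sqrt\epsilon)$. So, with $a=\langle u,x\rangle$,
$$\langle u_i,x_i\rangle=a+O(d\sqrt\epsilon).$$

Third, let $b_i=\langle u_i,y_i\rangle$. By (2), $b_{i+1}=\langle u_i,h(x_i,y_i)\rangle+O(\sqrt\epsilon)$. Substituting the preceding estimates into the bracketed form of (1) gives
$$b_{i+1}-as_{i+1}=\kappa'(s_i)\,(b_i-as_i)+O(d\sqrt\epsilon).$$
The multipliers $\kappa'(s_i)$ lie in $[0,1]$, and their product over $0\le i<d$ is $\kappa_d'(s)$. Therefore
$$b_d-a\kappa_d(s)=\kappa_d'(s)(b_0-as)+O(d^2\sqrt\epsilon),$$
which is the claim. ∎

## 5. The landscape

One elementary estimate keeps the dependence on the depth polynomial.

**Lemma 4.** *For $d\ge2$ and $0\le\theta\le\pi$,*
$$\kappa_d(\cos\theta)\ge\rho_d\ge1/\pi,\qquad \kappa_d'(\cos\theta)\ge(1-\theta/\pi)\,d^{-3}.$$
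*Also $\rho_d\to1$.*

*Proof.* The first claim follows from monotonicity, $\kappa(s)\ge s$ and $\kappa_2(-1)=1/\pi$. The second is trivial for $\theta=0$, so let $\theta>0$ and put $\theta_i=\arccos\kappa_i(\cos\theta)$. For $i\ge1$ we have $0<\theta_{i+1}\le\theta_i\le\pi/2$, and hence
$$
(\theta_i-\theta_{i+1})\sin\theta_i\ \ge\ \cos\theta_{i+1}-\cos\theta_i
=\frac1\pi\int_0^{\theta_i}t\sin t\,dt\ \ge\ \frac{\theta_i^2\sin\theta_i}{3\pi}.
$$
The last step uses $\sin t\ge(t/\theta_i)\sin\theta_i$, which holds by concavity. It follows that $1/\theta_{i+1}-1/\theta_i\ge1/(3\pi)$, so $\theta_i\le3\pi/(i+5)$ for $i\ge1$. Taking $\theta=\pi$ shows $\rho_d\to1$. Finally, $\kappa_d'(\cos\theta)=\prod_{i=0}^{d-1}(1-\theta_i/\pi)$, and
$$
\prod_{i=1}^{d-1}\Big(1-\frac{\theta_i}\pi\Big)\ge\prod_{i=1}^{d-1}\frac{i+2}{i+5}
=\frac3{d+2}\cdot\frac4{d+3}\cdot\frac5{d+4}\ge d^{-3}.\qquad∎
$$

**Proof of the Theorem.** By homogeneity, assume that $y:=x_*$ is a unit vector. Put $F=2^df$, and let $u$ be a unit vector. The vector $\Phi'(x;u)$ is a multiple of $\Phi(x+tu)-\Phi(x)$ for small $t>0$. So (R) and the norm bounds of Lemma 3 give
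$$
F'(x;u)=\big\langle A\Phi'(x;u),A(\Phi(x)-\Phi(y))\big\rangle
=\big\langle\Phi'(x;u),\Phi(x)-\Phi(y)\big\rangle+O(\epsilon M), \tag{4}
$$
where $M=\max(|x|,1)$. Here we used that $\Phi'(x;u)=\Phi'(\hat x;u)$ for $x\neq0$, and that $\Phi'(0;u)=\Phi(u)=\Phi'(u;u)$.

*The origin.* By (4) and Lemmas 3 and 4,
$$F'(0;u)=-\kappa_d(\langle u,y\rangle)+O(d^2\sqrt\epsilon)<-\frac1{2\pi}.$$
This proves part 2.

*Other points.* Let $r=|x|>0$ and $s=\langle\hat x,y\rangle=\cos\theta$. Define
$$H(x)=(r-\kappa_d(s))\,\hat x-\kappa_d'(s)\,(y-s\hat x). \tag{5}$$
In (4), write $\Phi(x)=r\Phi(\hat x)$ and apply Lemma 3 to the pairs $(\hat x,\hat x)$ and $(\hat x,y)$. This gives
$$|F'(x;u)-\langle H(x),u\rangle|\le\tau M\quad\text{for all unit }u, \tag{6}$$
where $\tau=C_1d^3\sqrt\epsilon$ and $C_1\ge1$ is universal. For $K_1$ large, $\tau\le1/8$.

At nonzero points of differentiability, (6) says $|\nabla F-H|\le\tau M$. Since $H$ and $M$ are continuous away from $0$, every limiting gradient $v$ of $F$ at $x$ satisfies $|v-H(x)|\le\tau M$. If $|H(x)|>4\tau M$, then $|v|>3\tau M$ and
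$$F'(x;-\hat v)\le-\langle H(x),\hat v\rangle+\tau M\le-|v|+2\tau M<-\tau M.$$
This gives the inequality in part 1.

It remains to show that $|H(x)|\le4\tau M$ forces $x$ into one of the two balls. The two terms of (5) are orthogonal, so each has norm at most $4\tau M$. The first gives $r\le1+M/2$, whence $M\le2$. Using $|y-s\hat x|=\sin\theta$ and Lemma 4, we obtain
$$|r-\kappa_d(s)|\le8\tau,\qquad (1-\theta/\pi)\sin\theta\le8d^3\tau .$$

Let $\beta=\min(\theta,\pi-\theta)$. Since $1-\theta/\pi\ge\beta/\pi$ and $\sin\theta\ge2\beta/\pi$, we get $\beta\le2\pi\sqrt{d^3\tau}$. Choose $\omega\in\{1,-1\}$ with $\angle(x,\omega y)=\beta$. Then $|s-\omega|\le|\hat x-\omega y|\le\beta$. As $\kappa_d$ is $1$-Lipschitz with values in $[0,1]$,
$$
|x-\omega\kappa_d(\omega)y|
\le|r-\kappa_d(s)|+|\kappa_d(s)-\kappa_d(\omega)|+|\hat x-\omega y|
\le8\tau+2\beta\le K_2d^3\epsilon^{1/4}.
$$
The point $\omega\kappa_d(\omega)y$ is $x_*$ if $\omega=1$, and $-\rho_dx_*$ if $\omega=-1$. This proves part 1. The claims about $\rho_d$ are in Lemma 4. ∎

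## 6. Two remarks

**The constant $\rho_d$ is the one in [HV].** Put $\check\theta_i=\arccos\kappa_i(-1)$. The constant in [HV] satisfies $\rho_1=0$ and $\rho_{i+1}=(1-\check\theta_i/\pi)\rho_i+(\sin\check\theta_i)/\pi$. By the definition of $\kappa$, the sequence $\cos\check\theta_i=\kappa_i(-1)$ has the same initial value and satisfies the same recursion.

**The deterministic theorem of [HV] also follows.** Their Theorem 4 assumes the WDC and their Range Restricted Isometry Condition, which is (R). Multiplying the WDC matrix by $2x^T$ on the left and $y$ on the right gives (V) with constant $2\epsilon$. Sections 4 and 5 use only (V) and (R). They therefore prove that theorem, including its quantitative derivative bounds, from just this scalar consequence of the WDC.

## References

- [BJPD] A. Bora, A. Jalal, E. Price, A. Dimakis. *Compressed sensing using generative models.* ICML 2017.
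- [C] J. Cocola. *Signal recovery with non-expansive generative network priors.* NeurIPS 2022.
- [CS] Y. Cho, L. Saul. *Kernel methods for deep learning.* NIPS 2009.
- [DRZ] C. Daskalakis, D. Rohatgi, M. Zampetakis. *Constant-expansion suffices for compressed sensing with generative priors.* NeurIPS 2020.
- [HHHV] W. Huang, P. Hand, R. Heckel, V. Voroninski. *A provably convergent scheme for compressive sensing under random generative priors.* J. Fourier Anal. Appl., 2021.
- [HV] P. Hand, V. Voroninski. *Global guarantees for enforcing deep generative priors by empirical risk.* arXiv 2017; COLT 2018.
- [R] R. T. Rockafellar. *Convex Analysis.* Princeton University Press, 1970.
- [V] R. Vershynin. *Introduction to the non-asymptotic analysis of random matrices.* In *Compressed Sensing: Theory and Applications*, Cambridge University Press, 2012. See Lemma 5.2 and Corollaries 5.17 and 5.35.
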